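\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\lip}{lip}

\title{Sturmian optimization from a single Lipschitz estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, extending a theorem of Bousch, proved that all translates of certain cosine-like functions are uniquely maximized by Sturmian measures of the doubling map. We give a shorter proof, with a slightly better constant. The earlier arguments estimate the size and the slope of the antiperiodic part of a calibrated sub-action separately. We estimate only the slope, which by antiperiodicity also bounds the size.
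\end{abstract}

\maketitle

\section{Introduction}

Consider the circle $\T=\R/\Z$ and the map $Tx=dx$, where $d\ge2$ is an integer. For a continuous function $f:\T\to\R$, write $\beta(f)$ for the largest value of $\int f\dif\mu$ among $T$-invariant Borel probability measures $\mu$. The measures realizing this value are the {\bf maximizing measures} of $f$. Describing them is the aim of {\bf ergodic optimization}, surveyed in \cite{Boc18,Jen19}. They can be located with the help of a {\bf calibrated sub-action} of $f$, that is, a continuous solution $g$ of
\begin{equation}\label{eq:calib}
g(x)+\beta(f)=\max_{Ty=x}\big(f(y)+g(y)\big),\qquad x\in\T.
\end{equation}

This note gives short proofs of the main results of Gao \cite{Gao21}. The first concerns the regularity of $g$.

\begin{thmA}[Gao]
If $f(x)+\frac a2x^2$ is convex on $\R$, then so is $g(x)+\frac{a}{2(d^2-1)}x^2$, for every calibrated sub-action $g$ of $f$.
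\end{thmA}

The second, which is our main subject, concerns $d=2$. An invariant probability measure is called {\bf Sturmian} if it is carried by a closed semicircle. Bousch \cite[Th\'eor\`eme~A]{Bou00} proved that each translate of $\cos2\pi x$ has exactly one maximizing measure, and that this measure is Sturmian. Gao extended this to a class of functions shaped like the cosine. For $C^2$ functions, our version of that extension is the following.

\begin{thmB}
Let $f\in C^2(\T)$ be even and concave on $[-\frac14,\frac14]$, with $f(x+\frac12)=-f(x)$ for all $x$. If
\[
f(0)>\tfrac{7}{288}\max f'',
\]
then every translate of $f$ has exactly one maximizing measure for the doubling map, and this measure is Sturmian.
\end{thmB}

The full statement, without the $C^2$ assumption, is Theorem~\ref{thm:main}. It contains \cite[Theorems~B and~3.8]{Gao21}, where the constants are $\frac1{40}$ and $\frac7{96}-\frac{\sqrt3}{36}$ respectively. Both exceed $\frac7{288}$.

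As in \cite{Bou00,Gao21}, the task is to show that $f+u$ has only two zeros, where $u(x)=\frac12\big(g(x)-g(x+\frac12)\big)$. Those papers cut a semicircle into two arcs. On one arc they prove that $f+u$ is positive, using an estimate of second differences \cite[Lemme technique~1]{Bou00}. On the other they prove that it is monotone, using an estimate of derivatives. For Gao's class, a further lemma finds arcs on which both estimates succeed.

Here the positivity estimate and the choice of arcs are dropped. Since $u(x+\frac12)=-u(x)$, a Lipschitz constant $\lambda$ for $u$ gives $|u|\le\lambda/4$. So it is enough that $f$ be steeper than $\lambda$ wherever $|f|\le\lambda/4$. With this observation, Bousch's theorem follows from Theorem~A and the inequality $\pi^2<10$. For Theorem~B we need a slightly smaller $\lambda$, which comes from adding two Taylor formulas (Proposition~\ref{prop:lip}).

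These two steps are what is new. The Sturmian condition, the comparison along backward orbits and the series for $g'$ go back to Bousch \cite{Bou00}; see also \cite{CLT01,FSS21,GS24}. The use of semiconvexity in this problem is due to Gao, who also keeps the first term of a backward series and bounds its tail. Sturmian optimization for other families is proved in \cite{ADJR12,FSS21}.

In \S\ref{se:calib} we prove one inequality for calibrated sub-actions, which contains Theorem~A. Theorem~B is proved in \S\S\ref{sse:crit}--\ref{sse:cos}. A supplement, \S\ref{sse:general}, recovers the general criterion of \cite{Gao21}. We quote two classical results, both also quoted in \cite{Gao21}: Lemmas~\ref{lem:exist} and~\ref{lem:semicircle}.

Our conventions are these.
\begin{itemize}
\item Functions on $\T$ are also regarded as $1$-periodic functions on $\R$.
\item A function $h$ is {\bf antiperiodic} if $h(x+\frac12)=-h(x)$ for all $x$.
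\item $\lip(h)$ is the least Lipschitz constant of $h$, and $h'_\pm$ are its one-sided derivatives.
\end{itemize}

\section{Regularity of calibrated sub-actions}\label{se:calib}

In this section $d\ge2$ is arbitrary. The following existence result can be found in \cite[Proposition~29]{CLT01}, and for $d=2$ in \cite{Bou00}.

\begin{lem}\label{lem:exist}
Every Lipschitz function on $\T$ has a calibrated sub-action.
\end{lem}

\subsection{Statement of results}

\begin{defn}
For $f\in C(\T)$, let $\eta(f)$ be the least $a\ge0$ for which $f(x)+\frac a2x^2$ is convex on $\R$, with $\eta(f)=\infty$ if there is none.
\end{defn}

If $\eta(f)<\infty$, then $f$ is Lipschitz, $f'_+$ exists everywhere, and the Taylor remainder of $f$ satisfies
\begin{equation}\label{eq:rho}
\rho(y,s):=f(y+s)-f(y)-f'_+(y)s\ \ge\ -\tfrac12\eta(f)s^2,\qquad y\in\T,\ s\in\R.
\end{equation}

\begin{thm}\label{thm:calib}
Let $\eta(f)<\infty$ and let $g$ be a calibrated sub-action of $f$. For each $x\in\T$ there are points $x_n\in T^{-n}x$ and a number $v$ such that
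\begin{equation}\label{eq:support}
g(x+t)-g(x)-vt\ \ge\ \sum_{n\ge1}\rho(x_n,d^{-n}t),\qquad t\in\R.
\end{equation}
Consequently $\eta(g)\le\eta(f)/(d^2-1)$, and $v=g'(x)$ whenever $g'(x)$ exists.
\end{thm}

In particular $g$ differs from a convex function by a quadratic. It is therefore Lipschitz, and $g'_\pm$ exist everywhere and have bounded variation on $\T$. Moreover $g'_-\le g'_+$, with equality off a countable set.

\subsection{Proof of Theorem~\ref{thm:calib}}

Put $x_0=x$, and let $x_n$ attain the maximum in \eqref{eq:calib} at $x_{n-1}$. Since $x_1+t/d$ is a preimage of $x+t$,
\begin{equation}\label{eq:step}
g(x+t)-g(x)\ge \big[f(x_1+t/d)-f(x_1)\big]+\big[g(x_1+t/d)-g(x_1)\big].
\end{equation}
Apply the same inequality to the last bracket, and repeat. By uniform continuity $g(x_n+d^{-n}t)-g(x_n)\to0$, so we obtain \eqref{eq:support} with $v=\sum_{n\ge1}d^{-n}f'_+(x_n)$.

By \eqref{eq:rho}, the right side of \eqref{eq:support} is at least $-\frac a2t^2$, where $a=\eta(f)/(d^2-1)$. Thus $g(x)+\frac a2x^2$ has a supporting line, of slope $v+ax$, at every $x\in\R$. Hence it is convex, and $v=g'(x)$ at points of differentiability. \qed

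\begin{rmk}
The inequality for second differences in \cite[Theorem~2.3]{Gao21} follows by adding the cases $t=\pm\delta$ of \eqref{eq:step}. We shall not need it.
\end{rmk}

\section{Sturmian optimization}\label{se:sturm}

From now on $Tx=2x$. For the following fact, see \cite{BS94,Bou00} or \cite[Appendix~A]{FSS21}.

\begin{lem}\label{lem:semicircle}
Each closed semicircle carries exactly one $T$-invariant Borel probability measure.
\end{lem}

\subsection{A Lipschitz criterion for the Sturmian condition}\label{sse:crit}

\begin{defn}[Bousch \cite{Bou00}]
A Lipschitz function $f$ satisfies the {\bf Sturmian condition} if, for some calibrated sub-action $g$ of $f$, the antiperiodic function
\[
R(x):=(f+g)(x)-(f+g)(x+\tfrac12)
\]
has exactly two zeros in $\T$.
\end{defn}

As Bousch observed, such an $f$ has a unique maximizing measure, which is Sturmian. Indeed, \eqref{eq:calib} reads $g\circ T+\beta(f)-f-g=\max\{0,-R\}$. Integrating, we see that an invariant probability measure is maximizing if and only if it is carried by $\{R\ge0\}$. This set is a closed semicircle, so Lemma~\ref{lem:semicircle} applies.

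When $f$ is antiperiodic we have $R=2(f+u)$, where
\begin{equation}\label{eq:u}
u(x):=\tfrac12\big(g(x)-g(x+\tfrac12)\big).
\end{equation}

\begin{lem}\label{lem:cross}
Let $f\in C^1(\T)$ and $u$ be antiperiodic functions, with $\lip(u)\le\lambda$. Suppose that on some closed semicircle $I$,
\begin{equation}\label{eq:steep}
|f(x)|\le\lambda/4\quad\Longrightarrow\quad f'(x)<-\lambda.
\end{equation}
Then $f+u$ has exactly two zeros in $\T$.
\end{lem}

\begin{proof}
We have $2|u(x)|=|u(x)-u(x+\frac12)|\le\lambda/2$. So at any zero of $f+u$ in $I$ we get $f'<-\lambda$, and $f+u$ is strictly decreasing near that zero. A continuous function on an interval which decreases through each of its zeros has at most one zero. By antiperiodicity, $f+u$ does vanish in $I$, and its zeros come in antipodal pairs.
\end{proof}

\begin{rmk}
This already proves Bousch's theorem. Theorem~\ref{thm:calib} gives $g'(x)-g'(x+\frac12)\le\eta(f)/6$ almost everywhere, so $\lip(u)\le\eta(f)/12$. For $f(x)=\cos2\pi(x-\omega)$ we may thus take $\lambda=\pi^2/3$ and $I=[\omega,\omega+\frac12]$. At points of $I$ where $|f|\le\pi^2/12$, we have $-f'\ge2\pi\sqrt{1-\pi^4/144}$. This exceeds $\lambda$ because $\pi^4+4\pi^2<140<144$.
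\end{rmk}

\subsection{The Lipschitz estimate}\label{sse:lip}

\begin{prop}\label{prop:lip}
Let $f\in C^1(\T)$ be antiperiodic with $\lip(f')\le1$. Let $W\ge\frac18$ be such that $|f'(y+\frac14)-f'(y)|\le W$ for all $y$. Then for every calibrated sub-action $g$ of $f$, the function \eqref{eq:u} satisfies
\[
\lip(u)\le\tfrac14W+\tfrac1{48}.
\]
\end{prop}

\begin{proof}
Let $g$ be differentiable at $x$ and $x+\frac12$. Add \eqref{eq:support} at $x$ with $t=\frac12$ to \eqref{eq:support} at $x+\frac12$ with $t=-\frac12$. The values of $g$ cancel, and the terms with $n\ge2$ contribute at least $-\sum_{n\ge2}4^{-n-1}=-\frac1{48}$. Hence
\[
-u'(x)\ge\rho(y,\tfrac14)+\rho(z,-\tfrac14)-\tfrac1{48},
\]
where $Ty=x$ and $Tz=x+\frac12$. Now $z-\frac14$ equals $y$ or $y+\frac12$, so Taylor's formula and antiperiodicity give
\[
\rho(y,\tfrac14)+\rho(z,-\tfrac14)=\int_0^{1/4}\big((\tfrac14-s)\pm s\big)f''(y+s)\dif s.
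\]
With the plus sign, this is $\frac14\big(f'(y+\frac14)-f'(y)\big)\ge-\frac14W$. With the minus sign, it is at least $-\int_0^{1/4}|\frac14-2s|\dif s=-\frac1{32}\ge-\frac14W$. Thus $u'\le\frac14W+\frac1{48}$ almost everywhere. Since $u$ is Lipschitz and antiperiodic, the result follows.
\end{proof}

\subsection{Cosine-like functions}\label{sse:cos}

\begin{thm}\label{thm:main}
Let $f\in C(\T)$ be even and concave on $[-\frac14,\frac14]$, with $f(x)+f(x+\frac12)$ constant and $\eta(f)<\infty$. If
\[
f(0)-f(\tfrac14)>\tfrac7{288}\,\eta(f),
\]
then every translate of $f$ satisfies the Sturmian condition.
\end{thm}

Theorem~B is a special case, since there $f(\frac14)=0$ and $\eta(f)=\max f''$. So is \cite[Theorem~3.8]{Gao21}, since $\big(\frac7{96}-\frac{\sqrt3}{36}\big)-\frac7{288}=\frac{7-\sqrt{48}}{144}>0$.

\begin{proof}
As $f$ is not constant, $\eta(f)>0$. Subtracting a constant and rescaling, assume that $f(\frac14)=0$ and $\eta(f)=1$. Then $f$ is antiperiodic, so both functions $\frac12x^2\pm f(x)$ are convex. Hence $f\in C^1(\T)$ and $\lip(f')\le1$. On $[0,\frac14]$, the function $p:=-f'$ is nondecreasing, with $p(0)=0$. Put
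\[
q:=p(\tfrac18)\in[0,\tfrac18],\qquad \lambda:=\tfrac14(q+\tfrac18)+\tfrac1{48}\le\tfrac1{12}.
\]
The function $|f'|$ is even and has period $\frac12$. So for each $y$ there is $s\in[0,\frac18]$ with
\[
|f'(y)|+|f'(y+\tfrac14)|=p(s)+p(\tfrac14-s)\le s+(q+\tfrac18-s)=q+\tfrac18.
\]
Proposition~\ref{prop:lip} therefore gives $\lip(u)\le\lambda$ for every translate of $f$. By Lemma~\ref{lem:cross}, it remains to check \eqref{eq:steep} for $f$ on $[0,\frac12]$. Since $f(\frac12-x)=-f(x)$, it suffices to do so on $[0,\frac14]$.

Suppose instead that $f(x)\le\lambda/4$ and $p(x)\le\lambda$ for some $x\in[0,\frac14]$. We may assume $x\le\frac18$. Indeed, if $x>\frac18$, then $q\le\lambda\le\frac1{12}$ and
\[
f(\tfrac18)=\int_{1/8}^{1/4}p\le\frac q8+\frac1{128}=\frac\lambda4+\frac1{16}\Big(q-\frac1{12}\Big)\le\frac\lambda4,
\]
so $x$ can be replaced by $\frac18$. Now $4\lambda-\frac5{24}=q\le\lambda+\frac18-x$, that is, $x\le\frac13-3\lambda$. Note also that $\frac13-3\lambda\ge\lambda$. Therefore
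\[
f(0)=f(x)+\int_0^xp\le\frac\lambda4+\int_0^{\frac13-3\lambda}\min\{t,\lambda\}\dif t
=\frac7{288}-\frac72\Big(\lambda-\frac1{12}\Big)^2,
\]
contrary to the hypothesis.
\end{proof}

\subsection{Functions without symmetry}\label{sse:general}

Gao reaches the cosine-like class through a general criterion with two arcs. Although we have not used that criterion, it too follows quickly from \eqref{eq:support}. The argument below is that of Bousch and Gao, in our notation.

\begin{thm}[{Gao \cite[Theorem~3.5]{Gao21}}]
Let $f\in C(\T)$ with $\eta(f)<\infty$, and put $\xi(y):=\max\{0,\,2f(y)-f(y+\frac14)-f(y-\frac14)\}$. Suppose that for some $a<b<a+\frac12$,
\begin{align*}
f(x)-f(x+\tfrac12)&>\tfrac12\max_{Ty=x+1/2}\xi(y)+\tfrac1{96}\eta(f)&&\text{for all }x\in[a,b],\\
f'(x)-f'(x+\tfrac12)&<-\tfrac16\eta(f)&&\text{for almost all }x\in[b,a+\tfrac12].
\end{align*}
Then the Sturmian condition holds for $f$.
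\end{thm}

\begin{proof}
Let $g$ be a calibrated sub-action. Average \eqref{eq:support} at $x+\frac12$ over $t=\pm\frac12$, and use \eqref{eq:rho} for $n\ge2$. This gives
\[
g(x)-g(x+\tfrac12)\ge-\tfrac12\xi(y)-\tfrac1{96}\eta(f)
\]
for some preimage $y$ of $x+\frac12$. So $R>0$ on $[a,b]$. Next, $\eta(g)\le\frac13\eta(f)$ gives $g'(x)-g'(x+\frac12)\le\frac16\eta(f)$ almost everywhere. So the Lipschitz function $R$ is strictly decreasing on $[b,a+\frac12]$. Being antiperiodic, it has exactly two zeros in $\T$.
\end{proof}

\end{document}
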